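# A short proof of Lê's theorem on torsion growth and Mahler measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lê proved that the upper growth rate of torsion in the finite-index coinvariants of a finitely generated ℤ[ℤⁿ]-module is the Mahler measure of its first nonzero Alexander polynomial. We give a short elementary proof, which does not assume the previously known case of torsion modules. It also yields an asymptotic product formula for the torsion, with an error term of optimal order.

## 1. Introduction

Let $R=\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. For a subgroup $\Gamma\subset\mathbb Z^n$ of finite index, put
$$G=\mathbb Z^n/\Gamma,\qquad N=|G|,\qquad \ell=\min\{|u|:0\ne u\in\Gamma\},\qquad \Lambda=\mathbb Z[G].$$
All $R$-modules are finitely generated, and unmarked tensor products are over $R$. We write $\operatorname{tor}$ for $\mathbb Z$-torsion and set $T_\Gamma(M)=|\operatorname{tor}(M\otimes\Lambda)|$.

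For a matrix $A$ of rank $r$ over $\mathbb Z$ or $R$, let $d(A)$ be the gcd of its $r\times r$ minors, with $d(0)=1$. If $M=\operatorname{coker}A$ is an $R$-module, then $\Delta(M)=d(A)$ is its first nonzero Alexander polynomial. The Mahler measure $\mathrm m(f)$ is the mean of $\log|f|$ over the unit torus $\mathbb T^n\subset\mathbb C^n$.

**Theorem A** (Lê [5, Theorem 3]). *For every finitely generated $R$-module $M$,*
$$\limsup_{\ell\to\infty}\frac{\log T_\Gamma(M)}{N}=\mathrm m(\Delta(M)).$$
*If $n=1$, the upper limit is a limit.*

This is the algebraic form of a conjecture of K. Schmidt. The dynamical and topological forms are deduced in §5.

### Previous work

Schmidt [12, Theorem 21.1] proved the theorem for torsion modules, using the entropy formula of Lind, Schmidt and Ward [8] and a Diophantine estimate of Gelfond [2]. Silver and Williams [13] applied that case to links.

Lê's proof, the only proof of the general theorem that I know, is a reduction to Schmidt's theorem. It uses Bourbaki's theory of pseudo-isomorphisms, Laurent's theorem on torsion points of subvarieties, and estimates for lattice volumes and Tor groups. Lê [5] and Raimbault [11] also gave separate proofs of the lower bound, using theorems of Lawton and of Bombieri and Zannier.

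For $n\ge2$, convergence is known for $R/(f)$ with $f$ atoral [7], and Dimitrov [1] obtains it along the lattices $k\mathbb Z^n$. He relies on Lê's work for non-torsion modules. Convergence along arbitrary lattices is not part of Theorem A and is not claimed here.

### What is new

Let $\Omega=\{\zeta\in\mathbb T^n:\zeta^u=1\text{ for all }u\in\Gamma\}$ be the character group of $G$, and put
$$S_\Gamma(f)=\sum_{\zeta\in\Omega,\ f(\zeta)\ne0}\log|f(\zeta)|.$$
We prove the following formula directly. It reduces Theorem A to a statement about Riemann sums.

**Theorem B.** *For every finitely generated $R$-module $M$, as $\ell\to\infty$,*
$$\log T_\Gamma(M)=S_\Gamma(\Delta(M))+O_M\!\left(\frac{N\log\ell}{\ell}\right).$$

The error term is optimal. For $M=R/(t_1-1)$ and $\Gamma=\ell\mathbb Z^n$, we have $T_\Gamma=1$ and $S_\Gamma=\ell^{n-1}\log\ell$. A version for $R/(f)$ with error $o(N)$ is noted in [7, §1], and related volume estimates appear in [5, 6]. I have not found Theorem B itself in the literature.

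There are three main simplifications.

1. The reduction to torsion modules is a single identity between minors, used once over $R$ and once over $\mathbb Z$. It replaces pseudo-isomorphisms and Tor groups.
2. Torsion modules are handled by counting integer vectors with bounded entries. No entropy theory is used.
3. The upper limit of the Riemann sums is found by compactness, without the theorems of Gelfond, Lawton or Bombieri–Zannier.

Sections 2 and 3 prove the upper-limit formula completely. The additional assertion for $n=1$ requires Gelfond's estimate, to which it is known to be equivalent (see [1, §1]). We prove that estimate in §4, so Theorems A and B rest only on textbook algebra and analysis.

Several ideas are borrowed. Discarding the characters that lie in finitely many proper subgroups comes from [5]. Prime filtrations and rectangular lattices with one long side are used as in [8, 12]. Lemma 1 is a weak form of Mann's theorem [10]. Lemma 3 is a counting version of the fact that nonprincipal primes have entropy zero [8].

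## 2. Proof of Theorem B

Throughout, $\ell$ is large and implied constants are independent of $\Gamma$. For positive quantities, $x\approx y$ means $\log(x/y)=O(N\log\ell/\ell)$. The sum of the absolute values of the coefficients of $f$ is $\|f\|$.

We recall one standard fact. Let $p$ be a prime element of $\mathbb Z$ or $R$. Smith normal form over the localization at $(p)$ shows that the exponent of $p$ in $d(A)$ is the length of the torsion submodule of $(\operatorname{coker}A)_{(p)}$. Consequently:

- Over $\mathbb Z$, we have $d(A)=|\operatorname{tor}\operatorname{coker}A|$.
- Over $R$, the polynomial $\Delta(M)$ depends, up to units, only on the $R$-torsion submodule of $M$. It is multiplicative in short exact sequences of torsion modules.

### 2.1. Discarding the zeros of a polynomial

Fix $0\ne h\in R$. It will be chosen in §2.3.

**Lemma 1.** *There are nonzero $v_1,\dots,v_s\in\mathbb Z^n$ such that every zero $\zeta\in\mathbb T^n$ of $h$ of finite order satisfies $\zeta^{v_j}=1$ for some $j$.*

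*Proof.* After multiplying by a monomial, write $h=\sum c_ut^u$ with $c_0\neq0$. Let $q_u$ be the order of $\zeta^u$. The mean of the primitive $q$th roots of unity is $\mu(q)/\varphi(q)$. Averaging the Galois conjugates of the equation $h(\zeta)=0$ therefore gives
$$1\le|c_0|\le\sum_{u\ne0}|c_u|/\varphi(q_u).$$
So $\varphi(q_u)\le\|h\|$ for some $u\ne0$ with $c_u\ne0$. Take the finitely many vectors $qu$ with $u\ne0$, $c_u\ne0$ and $\varphi(q)\le\|h\|$. ∎

Let $H_j\subset G$ be the subgroup generated by $v_j$. Since $|H_j|v_j\in\Gamma$, we have $|H_j|\ge\ell/|v_j|$. Let $V_j\subset\mathbb R[G]$ be the ideal of elements whose coefficients are constant on each coset of $H_j$. Put
$$V=\sum_jV_j,\qquad \mathcal O=\Lambda/(\Lambda\cap V),\qquad U=\{\zeta\in\Omega:\zeta^{v_j}\ne1\text{ for all }j\}.$$
Then $h$ has no zero in $U$, and
$$|\Omega\setminus U|\le\sum_jN/|H_j|=O(N/\ell).\tag{1}$$

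The space $V$ is spanned by integer vectors, namely the indicator functions of the cosets. So the ring $\mathcal O$ is a lattice in $\mathbb R[G]/V$. Under the evaluation isomorphism $\mathbb C[G]\cong\mathbb C^\Omega$, the complex span of $V_j$ consists of the functions supported on $\{\zeta^{v_j}=1\}$. Hence $\mathcal O\otimes_{\mathbb Z}\mathbb C\cong\mathbb C^U$. If $f\in R$ has no zero in $U$, taking the determinant of multiplication by $f$ gives
$$|\mathcal O/f\mathcal O|=\nu(f),\qquad\text{where }\ \nu(f):=\prod_{\zeta\in U}|f(\zeta)|.\tag{2}$$

**Lemma 2.** *Let $M=R^a/AR^b$.*

*(i) Every torsion element of $M\otimes\mathcal O$ has a representative in $\Lambda^a$ whose coefficients are $O(1)$.*

*(ii) $T_\Gamma(M)\approx|\operatorname{tor}(M\otimes\mathcal O)|$.*

*Proof.* (i) We have $M\otimes\mathcal O=\Lambda^a/(A\Lambda^b+(\Lambda\cap V)^a)$. A vector $y\in\Lambda^a$ represents a torsion element exactly when it lies in the real span of the relations, that is, when
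$$y=Ax+w_1+\dots+w_s,\qquad x\in\mathbb R[G]^b,\quad w_j\in V_j^a.\tag{3}$$
Replace every coefficient of $x$ and of the $w_j$ by its fractional part. Taking integer parts preserves $V_j$, so the class of $y$ is unchanged. The new $y$ has bounded coefficients.

(ii) Let $\pi$ be the orthogonal projection of $\mathbb R[G]$ onto $V$, applied to vectors componentwise. It commutes with $G$, and hence with $A$.

Fix a large constant $C$. Let $K$ be the number of values of $\pi y$ as $y$ ranges over the vectors in $\Lambda^a$ with coefficients in $[-C,C]$. The vector $\pi y$ is determined by the sums of the coefficients of $y$ over the cosets of the $H_j$. Therefore
$$K\le\prod_j(2C|H_j|+1)^{aN/|H_j|}=\exp O(N\log\ell/\ell).$$
It suffices to show that the kernel and cokernel of the natural map
$$\operatorname{tor}(M\otimes\Lambda)\longrightarrow\operatorname{tor}(M\otimes\mathcal O)$$
each have at most $K$ elements.

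An element of the kernel has a representative $y\in(\Lambda\cap V)^a$ of the form $Ax$ with $x$ real. Then $y=\pi y=A\pi x=A\sum_jx_j$ for some $x_j\in V_j^b$. Replacing the $x_j$ by their fractional parts gives a bounded representative of the same element, still satisfying $y=\pi y$. There are at most $K$ such vectors.

For the cokernel, suppose that $y,y'\in\Lambda^a$ both have the form (3) and that $\pi y=\pi y'$. Then
$$y-y'=(1-\pi)(y-y')\in A\,\mathbb R[G]^b,$$
so $y-y'$ is already torsion in $M\otimes\Lambda$. By (i), the cokernel has at most $K$ elements. ∎

### 2.2. Modules killed by $h$

If $hM=0$, then $M\otimes\mathcal O$ is finite by (2).

**Lemma 3.** *If $\mathfrak p$ is a nonprincipal prime ideal containing $h$, then $\log|\mathcal O/\mathfrak p\mathcal O|=O(N/\ell)$.*

*Proof.* Fix $C$. We first show that the integer polynomials of total degree at most $D$ with coefficients in $[-C,C]$ occupy at most $\exp O(D^{n-1})$ classes modulo $\mathfrak p$.

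Let $e$ be the transcendence degree of the fraction field of $R/\mathfrak p$ over its prime field. Since $R$ is factorial, $\mathfrak p$ has height at least two. Thus $e\le n-2$ in characteristic zero, and $e\le n-1$ in characteristic $p$. The field is a finite extension of the fraction field of a polynomial ring $R_0=\mathbb Z[x_1,\dots,x_e]$ or $R_0=\mathbb F_p[x_1,\dots,x_e]$, respectively.

In a fixed basis of this extension, multiplication by $t_i$ has matrix $X_i/g$, with $X_i$ a matrix over $R_0$ and $0\ne g\in R_0$. The class of a polynomial $f$ as above is determined by the matrix
$$g^Df(X_1/g,\dots,X_n/g).$$
Its entries lie in $R_0$ and have degree $O(D)$, so it is described by $O(D^e)$ coefficients. Each coefficient has $p$ possible values in characteristic $p$. It has at most $\exp O(D)$ possible values in characteristic zero, because $\|\cdot\|$ is submultiplicative. The claimed count follows in both cases.

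Now take $D=\lfloor\ell/\sqrt n\rfloor$. The box $F=\{0,\dots,D-1\}^n$ injects into $G$. A maximal family of disjoint translates of $F$ in $G$ has at most $N/D^n$ members. By maximality, the corresponding translates of $F-F$ cover $G$.

By Lemma 2(i), every element of $\mathcal O/\mathfrak p\mathcal O$ has a bounded representative in $\Lambda$. Using the cover, write it as a sum $\sum_i t^{u_i}f_i$ of at most $N/D^n$ terms. Here the $u_i$ are fixed, and the $f_i$ are polynomials of degree at most $2nD$ with bounded coefficients. Only the classes of the $f_i$ modulo $\mathfrak p$ matter, so
$$\log|\mathcal O/\mathfrak p\mathcal O|\le (N/D^n)\,O(D^{n-1})=O(N/\ell).\qquad∎$$

**Lemma 4.** *If $hM=0$, then $|M\otimes\mathcal O|\approx\nu(\Delta(M))$.*

*Proof.* Every prime factor of $\Delta(M)$ divides $h$, so we may define
$$\delta(M)=\log|M\otimes\mathcal O|-\log\nu(\Delta(M)).$$
Tensor product is right exact and $\Delta$ is multiplicative. Hence $\delta(M)\le\delta(M')+\delta(M/M')$ for every submodule $M'$.

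By (2), $\delta(R/(f))=0$ whenever $f\mid h$. For a nonprincipal prime $\mathfrak p\ni h$ we have $\Delta(R/\mathfrak p)=1$, so $\delta(R/\mathfrak p)=O(N/\ell)$ by Lemma 3. Every module killed by $h$ has a finite filtration with quotients $R/\mathfrak p$, where the $\mathfrak p$ are primes containing $h$. Thus $\delta(M)\le O(N/\ell)$ for every such module.

For the reverse inequality, write $M=(R/(h))^a/M'$. Then
$$0=\delta\big((R/(h))^a\big)\le\delta(M')+\delta(M)\le O(N/\ell)+\delta(M).\qquad∎$$

### 2.3. Arbitrary modules

Let $A$ be a matrix of rank $r\geq1$ over $\mathbb Z$ or $R$, and let $B$ be a nonsingular $r\times r$ submatrix. Let $P$ consist of the $r$ rows of $A$ through $B$, and let $Q$ consist of the $r$ columns through $B$. Then, up to a unit,
$$d(A)\det B=d(P)\,d(Q).\tag{4}$$
Indeed, $A=QB^{-1}P$ over the fraction field. So the $r\times r$ minors of $A$, multiplied by $\det B$, are exactly the products of a maximal minor of $Q$ and a maximal minor of $P$. Taking gcds gives (4).

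*Proof of Theorem B.* Let $M=\operatorname{coker}A$ and $\Delta=d(A)$. The case $A=0$ is trivial. Otherwise choose $B,P,Q$ as above, and construct $\mathcal O$ from $h=\det B$.

For a matrix $X$ over $R$, let $X_\Lambda$ and $X_{\mathcal O}$ be the integer matrices obtained by replacing each entry by its multiplication matrix on $\Lambda$ or $\mathcal O$. Lemma 2(ii) says that $d(X_\Lambda)\approx d(X_{\mathcal O})$.

Over $\mathbb C$, the matrix $A_{\mathcal O}$ is equivalent to $\bigoplus_{\zeta\in U}A(\zeta)$. Each summand has rank $r$, since $h(\zeta)\ne0$. Thus $A_{\mathcal O}$ has rank $r|U|$, and $B_{\mathcal O}$ is a square submatrix of that size with determinant $\pm\nu(h)$. Applying (4) over $\mathbb Z$ and over $R$ gives
$$d(A_{\mathcal O})\,\nu(h)=d(P_{\mathcal O})\,d(Q_{\mathcal O}),\qquad \nu(\Delta)\,\nu(h)=\nu(d(P))\,\nu(d(Q)).\tag{5}$$

The cokernels of $P$ and of the transpose $Q^{\mathsf T}$ are killed by $h$, by the adjugate formula. So Lemma 4 gives
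$$d(P_{\mathcal O})\approx\nu(d(P)),\qquad d((Q^{\mathsf T})_{\mathcal O})\approx\nu(d(Q)).$$
In the basis $G$ of $\Lambda$, the matrices $(Q^{\mathsf T})_\Lambda$ and $(Q_\Lambda)^{\mathsf T}$ differ only by the relabelling $g\mapsto-g$ of rows and columns. Therefore
$$d(Q_{\mathcal O})\approx d(Q_\Lambda)=d((Q^{\mathsf T})_\Lambda)\approx d((Q^{\mathsf T})_{\mathcal O})\approx\nu(d(Q)).$$
Comparing the two identities in (5), we get
$$T_\Gamma(M)\approx d(A_{\mathcal O})\approx\nu(\Delta).$$

Finally, $S_\Gamma(\Delta)-\log\nu(\Delta)=\log|z|$, where $z$ is the product of the nonzero values of $\Delta$ on $\Omega\setminus U$. This set is Galois stable, so $z$ is a nonzero rational integer. By (1),
$$0\le\log|z|\le|\Omega\setminus U|\log\|\Delta\|=O(N/\ell).\qquad∎$$

## 3. Proof of Theorem A

By Theorem B, it remains to prove the following.

**Proposition 5.** *If $0\ne f\in R$, then $\limsup_{\ell\to\infty}S_\Gamma(f)/N=\mathrm m(f)$. For $n=1$ this is a limit.*

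*Proof. Upper bound.* The mean of $\zeta^u$ over $\Omega$ vanishes when $0<|u|<\ell$, so $\Omega$ becomes equidistributed in $\mathbb T^n$. By (1) with $h=f$, only $O(N/\ell)$ points of $\Omega$ are zeros of $f$. Hence, for each $\varepsilon>0$,
$$\limsup_{\ell\to\infty} S_\Gamma(f)/N\le\int_{\mathbb T^n}\log\max(|f|,\varepsilon).$$
As $\varepsilon\to0$, the right side tends to $\mathrm m(f)$ by monotone convergence.

*One variable.* Let $g=c\prod_i(t-\alpha_i)$ be a nonzero complex polynomial. Jensen's formula gives $\mathrm m(g)=\log|c|+\sum_i\log\max(1,|\alpha_i|)$.

The product of $|\omega-\alpha|$ over the $k$th roots of unity $\omega\ne\alpha$ equals $|\alpha^k-1|$ if $\alpha^k\ne1$, and equals $k$ otherwise. Omitting also those $\omega$ that are other roots of $g$ changes its logarithm by $O(1)$. So
$$S_{k\mathbb Z}(g)=k\log|c|+\sum_{i:\ \alpha_i^k\ne1}\log|\alpha_i^k-1|+O(\log k).$$
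Thus $S_{k\mathbb Z}(g)/k\to\mathrm m(g)$ along any sequence $k\to\infty$ on which
$$\log|\alpha^k-1|=o(k)\tag{6}$$
for every root $\alpha$ that has modulus one and is not a root of unity.

For any finite set of such numbers $\alpha$, there is a sequence on which (6) holds for all of them. Indeed, by compactness of the torus there is a sequence $k\to\infty$ on which all the $\alpha^{k-1}$ tend to $1$. Along it, $|\alpha^k-1|\to|\alpha-1|>0$.

*Lower bound.* Substitute $t_i\mapsto t_it_n^{K^i}$ for $i<n$, with $K$ a large integer. This comes from an automorphism of $\mathbb Z^n$, so it changes neither side of the assertion. The monomials of $f$ now have distinct degrees in $t_n$. After multiplication by a monomial, $f$ is therefore a polynomial in $t_n$ whose leading coefficient is a nonzero constant.

By Jensen's formula and continuity of roots, $\psi(z)=\mathrm m(f(z,\cdot))$ is continuous on $\mathbb T^{n-1}$. Its mean is $\mathrm m(f)$. Let $\mu_q$ denote the group of $q$th roots of unity. For $\Gamma=q\mathbb Z^{n-1}\times k\mathbb Z$,
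$$\frac{S_\Gamma(f)}N=\frac1{q^{n-1}}\sum_{z\in\mu_q^{n-1}}\frac{S_{k\mathbb Z}(f(z,\cdot))}{k}.$$
For fixed $q$, only finitely many one-variable polynomials occur. So we can choose $k\ge q$ for which this expression is within $1/q$ of $q^{1-n}\sum_z\psi(z)$. As $q\to\infty$, we have $\ell\to\infty$, and these Riemann sums of $\psi$ tend to $\mathrm m(f)$. This proves the upper-limit formula.

*The limit for $n=1$.* The roots of $f$ are algebraic, so (6) holds along all $k\to\infty$ by Lemma 6 below. ∎

## 4. Gelfond's estimate

This section is used only for the existence of the limit when $n=1$. The result is classical [2]. The proof is Laurent's interpolation determinant argument [3], with the zero estimate of Laurent, Mignotte and Nesterenko [4]. It is short because a crude bound suffices.

**Lemma 6.** *If $\alpha$ is algebraic, has modulus one, and is not a root of unity, then $\log|\alpha^k-1|=O(\log^{15}k)$ as $k\to\infty$.*

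*Proof.* Write $\alpha=e^{2\pi i\theta}$ with $\theta\in(0,1)$ irrational. Let $\beta\in[0,1]$ be the multiple of $1/k$ nearest to $\theta$. Then $|\theta-\beta|\le|\alpha^k-1|\le2$. The reduced denominator $q$ of $\beta$ is at most $k$ and tends to infinity with $k$. Put
$$L=\lceil\log^2q\rceil,\qquad W=L^4,\qquad E=L^7\log q.$$
Note that $E=o(W^2)$, and that $L^2\le q$ for large $q$. It suffices to prove $|\theta-\beta|\ge e^{-O(E)}$.

Consider the matrix with entries $(r+sx)^ay^{bs}\in\mathbb Z[x,y]$. Its $W$ columns are indexed by the pairs $0\le a<L^3$, $0\le b<L$. Its rows are indexed by the pairs $0\le r<L^2$, $0\le s<2L^2$.

*Step 1: the matrix has rank $W$ at $(x,y)=(\beta,\alpha)$.* Otherwise there are a nonempty set $I\subset\{0,\dots,L-1\}$ and nonzero polynomials $p_b$, $b\in I$, of degree less than $L^3$, such that
$$\sum_{b\in I}p_b(r+s\beta)\alpha^{bs}=0\quad\text{for every row }(r,s).$$
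The polynomial
$$J(x)=\det\big(p_b(x+j\beta)\alpha^{bj}\big)_{0\le j<|I|,\ b\in I}$$
has degree less than $L^4$. It is nonzero: its leading coefficient is the product of those of the $p_b$ times the Vandermonde determinant of the distinct numbers $\alpha^b$.

At $x=r+s\beta$ with $0\le r,s<L^2$, the matrix defining $J$ kills the vector $(\alpha^{bs})_{b\in I}$. These $L^4$ zeros of $J$ are distinct because $L^2\le q$. This is a contradiction.

Choose a $W\times W$ minor $F\in\mathbb Z[x,y]$ with $F(\beta,\alpha)\ne0$. Its degree in each variable is at most $2L^7$, and
$$\|F\|\le W!\,(3L^2)^{L^7}\le e^{O(E)}.$$

*Step 2: $F(\beta,\alpha)$ is not too small.* Fix a positive integer $c$ such that $c\alpha$ is an algebraic integer. Then $(cq)^{2L^7}F(\beta,\alpha)$ is a nonzero algebraic integer in $\mathbb Q(\alpha)$, and all its conjugates have modulus at most $e^{O(E)}$. Its norm has modulus at least one, so
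$$|F(\beta,\alpha)|\ge e^{-O(E)}.$$

*Step 3: $F(\theta,\alpha)$ is much smaller.* Put $\phi_{ab}(z)=z^ae^{2\pi ibz}$ and $z_{rs}=r+s\theta$. Using the chosen rows, define the entire function
$$\Phi(w)=\det\big(\phi_{ab}(wz_{rs})\big).$$
Then $\Phi(1)=F(\theta,\alpha)$. Expand each column in powers of $w$. A term of the determinant that uses the same power in two columns vanishes, since those columns are proportional. So $\Phi$ vanishes at $0$ to order at least $0+1+\dots+(W-1)$.

On $|w|=2$, each entry has modulus at most $(6L^2)^{L^3}e^{12\pi L^3}$, so $|\Phi(w)|\le e^{O(E)}$. The maximum principle gives
$$|F(\theta,\alpha)|\le2^{-W(W-1)/2}e^{O(E)}.$$

Since $E=o(W^2)$, Steps 2 and 3 show that, for large $q$,
$$e^{-O(E)}\le|F(\beta,\alpha)-F(\theta,\alpha)|\le2L^7\|F\|\,|\theta-\beta|.$$
Hence $|\theta-\beta|\ge e^{-O(E)}$. ∎

This completes the proof of Theorem A.

## 5. The dynamical and topological forms

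The following deductions are those of [5], included for completeness.

**Schmidt's conjecture** [5, Theorem 1]. The group of $\Gamma$-fixed points in the Pontryagin dual of $M$ is dual to $M\otimes\Lambda$. It therefore has $T_\Gamma(M)$ connected components. The formula of Lind, Schmidt and Ward [8] says that the action dual to a finitely generated torsion module $M_0$ has entropy $\mathrm m(\Delta(M_0))$; see [9] for a survey. So Theorem A says that the upper growth rate of the number of components is the entropy of the $R$-torsion submodule of $M$. The entropy formula serves only to rename the right side.

**Chain complexes.** Let $\mathcal C$ be a complex of finitely generated free $R$-modules. For a free complex over a domain, $H_i$ and $\operatorname{coker}\partial_{i+1}$ have the same torsion submodule, because the quotient of the second by the first embeds in a free module. Apply this over $R$ and over $\mathbb Z$. Theorem A for $M=\operatorname{coker}\partial_{i+1}$ becomes
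$$\limsup_{\ell\to\infty}\frac{\log|\operatorname{tor}H_i(\mathcal C\otimes\Lambda)|}{N}=\mathrm m(\Delta(H_i(\mathcal C))).$$
This includes the abelian covers of finite CW complexes, and in particular of link exteriors.

**Branched covers** [5, Theorem 2(b)]. Take an $n$-component oriented link in an integral homology sphere. Model its exterior by a finite complex with one vertex, and let $\mathcal C$ be the chain complex of the maximal abelian cover. Put $M=\operatorname{coker}\partial_2$, and let $a_i\in M$ be the class of a lift of the $i$th meridian. Let $\sigma_i\in\Lambda$ be the sum of the elements of the subgroup of $G$ generated by $t_i$.

Passing to the branched cover kills the cycles $\sigma_ia_i$ and their translates. So its first homology has the same torsion as $(M\otimes\Lambda)/\sum_i\Lambda\sigma_ia_i$. With $e_1,\dots,e_n$ the standard basis of $R^n$, put
$$M'=(M\oplus R^n)\big/\big\langle a_i-(1-t_i)e_i:1\le i\le n\big\rangle.$$
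The annihilator of $1-t_i$ is zero in $R$ and is $\Lambda\sigma_i$ in $\Lambda$. This gives exact sequences
$$0\to M\to M'\to\bigoplus_iR/(1-t_i)\to0,$$
$$0\to(M\otimes\Lambda)\Big/\sum_i\Lambda\sigma_ia_i\to M'\otimes\Lambda\to\bigoplus_i\Lambda/(1-t_i)\to0.$$
The group $\bigoplus_i\Lambda/(1-t_i)$ is free abelian, so the torsion in the first homology of the branched cover has order $T_\Gamma(M')$. Localizing the first sequence shows that $\Delta(M')$ and $\Delta(M)$ differ only by factors $1-t_i$, which have Mahler measure zero. By Theorem A for $M'$, the upper growth rate is the Mahler measure of the first nonzero Alexander polynomial of the link.

In all three settings, the upper limit is a limit when $n=1$.
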